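\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathcal E}
\newcommand{\Cx}{\mathcal C}
\newcommand{\eps}{\varepsilon}

\title{A Convex Arc or Besicovitch's Zigzag Escapes Fastest\\ from Every Obtuse Isosceles Triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bellman's lost-in-a-forest problem has been solved for isosceles triangles with base angle between $45^\circ$ and $60^\circ$, and below $45^\circ$ only at $36^\circ$. Numerical work predicts that, as the base angle decreases, Besicovitch's zigzag gives way to a convex arc near $42.3^\circ$, and that this arc becomes Zalgaller's caliper near $27.6^\circ$. We prove this prediction and give an exact variational formula for the escape length of every obtuse isosceles triangle. The proof sorts nonconvex paths by the order of their support contacts and bounds each class by dual certificates that can be checked by hand. Convex paths are governed by a largest-perimeter problem in a half-disk. We also determine all triangles, isosceles or not, for which the caliper is optimal, and an open set of scalene triangles for which the zigzag is optimal.
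\end{abstract}

\noindent\textbf{Keywords:} Escape paths, Bellman's problem, Convex geometry, Support lines, Duality

\noindent\textbf{MSC Classification:} 52A40, 52A10, 52C15, 49Q10

\section{Introduction}\label{sec:intro}

Bellman's problem \cite{bellman,fw} concerns a hiker who knows the shape of a forest but neither his position nor his heading. A rectifiable path is an \emph{escape path} for a closed convex set $T$ if no rotated and translated copy of it lies in the interior of $T$. The problem is to find the infimum $\E(T)$ of the lengths of escape paths, and a path that attains it.

Two nonstraight solutions are classical. Zalgaller's \emph{caliper}, of length $\zeta=2.27829\ldots$, is optimal for the strip of width one \cite{zalgaller,ap}. Besicovitch's three-segment \emph{zigzag} \cite{besicovitch} is optimal for isosceles triangles with base angle in $[45^\circ,60^\circ]$ \cite{cm,mw,movshovich}. The obtuse isosceles triangles connect these two situations. Ward \cite{ward} and Gibbs \cite{gibbs} proposed paths for them on numerical evidence. Temerev and Doria \cite{td} proved optimality at the base angle $36^\circ$, and located numerically the transitions to the caliper and to the zigzag near $27.6^\circ$ and $42.29^\circ$. Here we treat the whole family.

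\subsection{Main results}

Let $r(T)$ be the inradius of a triangle $T$. Consider the Minkowski sums of finitely many rotated and dilated copies of $T$ that fit in a half-disk of radius one, and let $\Pi(T)$ be the supremum of their perimeters.

\begin{theorem}\label{thm:main}
Let $T$ be the isosceles triangle with altitude $1$ and base angle $\alpha<45^\circ$. Then
\begin{equation}\label{eq:main}
\E(T)=\min\Bigl\{\,r(T)\,\Pi(T),\ \frac{6}{\sqrt{1+9\tan^2\alpha}}\Bigr\}.
\end{equation}
The two terms agree at exactly one angle $\alpha_*$, and $42.27^\circ<\alpha_*<42.31^\circ$. For $\alpha<\alpha_*$ the first term is smaller and is attained by a symmetric convex arc. For $\alpha>\alpha_*$ the second is smaller and is attained by the zigzag. At $\alpha_*$ both paths are optimal.
\end{theorem}

To evaluate the first term, put
\[
V(\tau)=2\sin\tau+2\arccos(\tfrac12\cos\tau)-2\tau ,
\]
and define $\psi=27.55\ldots^\circ$, $\varphi=16.61\ldots^\circ$ and $\alpha_1=29.62\ldots^\circ$ in $(0,45^\circ)$ by
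\[
\tan\psi=(4-\cos^22\psi)^{-1/2},\qquad \sin\varphi=\tfrac12\cos2\psi,\qquad \cos2\alpha_1=2\sin(\alpha_1/2).
\]

\begin{theorem}\label{thm:values}
Let $T$ be as in Theorem~\ref{thm:main}.
\begin{enumerate}
\item[(a)] If $\alpha\le\psi$, then $\E(T)=V(2\psi)=\zeta$.
\item[(b)] If $\psi\le\alpha\le\alpha_1$, then $\E(T)=V(2\alpha)$.
\item[(c)] If $36^\circ\le\alpha\le\alpha_*$, then $\E(T)$ is the minimum of the convex function \eqref{eq:three} of three variables under the linear constraints \eqref{eq:constraints}. It is attained by a path made of finitely many segments and circular arcs of radius $1$ or $2\cos\alpha$.
\end{enumerate}
\end{theorem}

For $\alpha_1<\alpha<36^\circ$ we have no finite-dimensional formula. There \eqref{eq:main} gives $\E(T)$ as the value of one explicit linear program over measures, which can be approximated with a known error (Remark~\ref{rem:finite}).

\begin{theorem}\label{thm:scalene}
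Let $T$ be any triangle. Suppose its longest side has length $b$, adjacent angles $\alpha\le\beta$, and corresponding altitude $1$.
\begin{enumerate}
\item[(a)] If $\tan\beta\le3/4$, then $\E(T)=r(T)\Pi(T)$, attained by a convex arc.
\item[(b)] The caliper is a shortest escape path if and only if $\alpha+\beta\le2\psi$ and $\beta\le2\varphi$.
\item[(c)] If $45^\circ\le\alpha\le\beta\le55^\circ$, then $\E(T)=3b/\sqrt{9+\cot^2\alpha}$, attained by a zigzag.
\end{enumerate}
\end{theorem}

\subsection{Proof architecture}

The method comes from the proof by Wichiramala and Panraksa \cite{wp} that Wetzel's triangle covers unit arcs. One branches on the order in which a path touches its support lines. In each branch, a few placements of the triangle impose linear inequalities on an ordered chain of contacts, and a dual certificate bounds the length of the chain. For Bellman's problem the bounds must be sharp, and must hold for a continuum of triangles. We obtain them in three steps.

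\emph{(i)} A shortcut argument replaces any path by a convex arc or by a \emph{folded} path, which alternates between two support lines at an angle below $45^\circ$. \emph{(ii)} For convex arcs, the search for the best certificate is exactly the half-disk problem defining $\Pi(T)$. \emph{(iii)} Folded paths fall into three cases, and none contains a path shorter than \eqref{eq:main}. In the critical case the certificate uses two placements that turn with the two support lines.

\subsection{Related work and context}

The alternation of contacts between support lines is the $\Lambda$-property; see \cite{cm,aww}. The reduction to simple polygonal arcs appears in \cite{ww}. Our division into inner and outer contacts follows \cite{wp}.

The closest work is \cite{td}. It contains the escape criterion of Lemma~\ref{lem:escape} for its triangle, and the idea of integrating that criterion against a measure whose running vector sums stay in the unit disk. It also uses a surgery on two hull edges to control the contact order. Proposition~\ref{prop:dual} shows that certificates of this kind are always sharp for convex arcs. Related support inequalities give upper bounds for Moser's worm problem in \cite{deng,keller}, and Canel \cite{canel} studies the computability of escape lengths. To our knowledge, the escape length has not previously been determined for any scalene triangle, or for any obtuse isosceles triangle other than that of \cite{td}.

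\subsection{Organization}

Section~\ref{sec:prelim} introduces ordered chains and folded paths. Section~\ref{sec:triangle} gives the escape inequalities and treats convex arcs. The case analysis in Section~\ref{sec:cases} ends with the proof of Theorem~\ref{thm:main}. Theorems~\ref{thm:values} and~\ref{thm:scalene} are proved in Section~\ref{sec:values}. Appendix~\ref{app:data} holds the calculations and Appendix~\ref{app:lemmas} the deferred geometric proofs.

\subsection{Proof dependency checklist and terminology}

\begin{itemize}
\item \emph{Imported facts.} We use standard planar convexity \cite{schneider}: the boundary length measure of a convex body with support function $H$ is $H''+H$, it is additive under Minkowski sums, and mixed area is symmetric. We also use the minimax theorem \cite{sion}: for a function on a product of two convex sets, one compact, that is continuous and affine in each variable, supremum and infimum may be interchanged.
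\item \emph{Calculations.} The remaining inputs are polynomial expansions and finitely many decimal evaluations, displayed in the text or in Appendix~\ref{app:data}. No solver output is used.
\end{itemize}
The \emph{base} of a triangle is a longest side, and the other two sides are its \emph{legs}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Support lines and ordered chains}

Identify the plane with $\mathbb C$. For a path $\gamma$ of length $\ell(\gamma)$ put
\[
h(v)=\max_{z\in\gamma}\langle v,z\rangle,\qquad n(\tau)=ie^{i\tau},\qquad H(\tau)=h(n(\tau)).
\]
Let $L_\tau$ be the support line with outward normal $n(\tau)$. We call $\tau\in[-\pi,\pi]$ the \emph{label} of this line and of the positive multiples of $n(\tau)$. Thus $L_{\pm\pi}$ is the \emph{floor}, $L_0$ is the \emph{ceiling}, and positive labels face left. The width of $\gamma$ in direction $n(\tau)$ is $w(\tau)=H(\tau)+H(\tau+\pi)$.

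\begin{lemma}[Ordered chains]\label{lem:chain}
Let $z_1,\dots,z_m$ occur on $\gamma$ in this order, with coincidences allowed. Suppose $f_1+\dots+f_m=0$, and put $S_j=-(f_1+\dots+f_j)$. Then $\sum_j\langle f_j,z_j\rangle\le\ell(\gamma)\max_j|S_j|$.
\end{lemma}

\begin{proof}
The left side equals $\sum_{j<m}\langle S_j,z_{j+1}-z_j\rangle$.
\end{proof}

We call $f_j$ the \emph{force} applied at $z_j$, and the $S_j$ the \emph{tensions}. A tension is also the sum of the forces still to come. Unless stated otherwise, a force $f$ is applied at a contact where it contributes $h(f)$. It may be split into two parallel parts, of either sign, at two contacts of the same line without changing this contribution.

\subsection{Convex arcs and folded paths}

A \emph{convex arc} is a path whose endpoints lie on a horizontal line and whose direction angle is nonincreasing within $[-\pi/2,\pi/2]$. Up to translation it is determined by the measure $\rho$ recording its length in each direction. The measures that occur are the finite positive measures on $[-\pi/2,\pi/2]$ with $\int\sin\tau\,d\rho=0$.

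\begin{definition}[Folded path]\label{def:folded}
A path is \emph{folded} if it touches the floor at times $s_-\le s_+$ and there are $\delta_-,\delta_+\in[0,\pi]$, with $\min(\delta_-,\delta_+)<\pi/4$, such that:
\begin{itemize}
\item each $L_\tau$ with $\delta_-\le\tau\le\pi$ is touched at a time at most $s_-$;
\item each $L_\tau$ with $-\delta_+\le\tau\le\delta_-$ is touched at a time $s(\tau)\in[s_-,s_+]$, where $s(\tau)$ is nonincreasing in $\tau$;
\item each $L_\tau$ with $-\pi\le\tau\le-\delta_+$ is touched at a time at least $s_+$.
\end{itemize}
\end{definition}

Note that $L_{-\delta_+}$ is touched both before and after $s_+$. Reflecting in a vertical line and reversing time preserves foldedness and exchanges $\delta_-$ with $\delta_+$.

\begin{lemma}[Reduction to convex or folded paths]\label{lem:reduction}
Let $\gamma$ be an escape path for a triangle, and let $\eta>0$. Then there is an escape path of length at most $(1+\eta)\ell(\gamma)$ that is a convex arc or is folded.
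\end{lemma}

\begin{proof}
See Appendix~\ref{app:lemmas}.
\end{proof}

\section{The triangle, escape inequalities, and convex arcs}\label{sec:triangle}

\subsection{Escape criterion}

Let $T$ have base $b$, altitude $1$ and base angles $\alpha,\beta$. To each side attach its outward normal, with length equal to the side length divided by $b$. After a rotation these vectors are
\[
v_0=n(0),\qquad v_1=k_1n(\pi-\alpha'),\qquad v_2=k_2n(\pi+\beta'),
\]
where $\{\alpha',\beta'\}=\{\alpha,\beta\}$ and $0<k_1,k_2\le1$. Their sum is zero. For a path $\gamma$ put
\[
F(\theta)=h(e^{i\theta}v_0)+h(e^{i\theta}v_1)+h(e^{i\theta}v_2).
\]

\begin{lemma}[Escape criterion]\label{lem:escape}
The path $\gamma$ is an escape path for $T$ if and only if $F\ge1$ everywhere.
\end{lemma}

\begin{proof}
The translate $\gamma+z$ lies in the interior of $e^{i\theta}T$ exactly when $h(e^{i\theta}v_j)+\langle z,e^{i\theta}v_j\rangle<h_T(v_j)$ for all $j$. As $z$ varies, the three inner products range over all triples with sum zero. So such a $z$ exists exactly when $F(\theta)<\sum_jh_T(v_j)=2\operatorname{area}(T)/b=1$.
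\end{proof}

Sublinearity of $h$ gives $F\ge w\ge0$. On an interval of angles where all three contacts are fixed points, $F$ is a nonnegative sinusoid and hence concave. On such an interval it suffices to test $F\ge1$ at the endpoints.

\subsection{Half-disk duality}

Let $\Cx(T)$ be the least length of a convex arc that is an escape path. Let $\Delta_\theta$ be the rotated copy of $T/b$ whose base has outward normal $e^{i\theta}$, placed with its leftmost point on the imaginary axis and its centroid on the real axis. For a finite positive measure $\mu$ on the circle, let $P_\mu$ be the convex set with support function $\int h_{\Delta_\theta}\,d\mu(\theta)$. It lies in the right half-plane and touches the imaginary axis. Call $\mu$ \emph{admissible} if some vertical translate $P$ of $P_\mu$ lies in the closed unit disk.

\begin{proposition}[Half-disk duality]\label{prop:dual}
Let $\Theta$ be a nonempty closed set of angles. The least length $\Cx_\Theta$ of a convex arc with $F\ge1$ on $\Theta$ equals the largest mass of an admissible measure on $\Theta$. Both extrema are attained, and every extremal pair $\rho,\mu$ satisfies
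\begin{equation}\label{eq:slack}
F(\theta)=1\quad(\theta\in\operatorname{supp}\mu),\qquad e^{i\tau}\in P\quad(\tau\in\operatorname{supp}\rho).
\end{equation}
In particular, $\Cx(T)=r(T)\Pi(T)$.
\end{proposition}

\begin{proof}
Let $K$ be the hull of a convex arc. The boundary length measure of $-iK$ is $\rho$ together with an atom at the normal $-1$, and $h_{\Delta_\theta}(-1)=0$. Symmetry of the mixed area of $-iK$ and $\Delta_\theta$ therefore gives
\[
F(\theta)=\int h_{\Delta_\theta}(e^{i\tau})\,d\rho(\tau),\qquad
\int F\,d\mu=\int h_{P_\mu}(e^{i\tau})\,d\rho(\tau).
\]
The kernel is continuous. Normalize $\rho$ and $\mu$ to have mass one, so that they range over weakly compact convex sets. Apply the minimax theorem twice, the second time with a multiplier $y$ for the constraint $\int\sin\tau\,d\rho=0$:
\[
\frac1{\Cx_\Theta}=\max_\rho\min_\mu\int F\,d\mu
=\min_\mu\,\min_{y\in\mathbb R}\,\max_{|\tau|\le\pi/2}h_{P_\mu+iy}(e^{i\tau}).
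\]
Since $P_\mu+iy$ lies in the right half-plane, the last maximum is the largest modulus of its points. Rescaling $\mu$ proves the first assertion. For an extremal pair, equality holds throughout
\[
\int d\mu\le\int F\,d\mu=\int h_P(e^{i\tau})\,d\rho\le\int d\rho,
\]
which gives \eqref{eq:slack}.

Finally, $\Delta_\theta$ has perimeter $1/r(T)$, and perimeter is Minkowski additive. Finitely supported measures are weakly dense, and a set in a half-disk can be pushed against the diameter without leaving the half-disk. Hence $\Cx(T)=r(T)\Pi(T)$.
\end{proof}

\begin{lemma}[Circular certificate]\label{lem:circular}
Suppose $\alpha\le\beta$, $\alpha+\beta\le\tau_1<\pi/2$ and $\beta\le\pi-2\tau_2$, where $\tau_2=\arccos(\frac12\cos\tau_1)$. Then $\Cx(T)\ge V(\tau_1)$.
\end{lemma}

\begin{proof}
See Appendix~\ref{app:lemmas}.
\end{proof}

\subsection{Isosceles triangles and steep arcs}

Write $T_t$ for the isosceles triangle with altitude $1$ and $\tan\alpha=t<1$. Put
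\[
C(t)=\Cx(T_t),\qquad Z(t)=\frac6{\sqrt{1+9t^2}},\qquad \kappa=2\cos\alpha,\qquad t_0=\frac{\sqrt7}3 .
\]
The triangles shrink as $t$ increases, so $C$ is nonincreasing. By Lemma~\ref{lem:escape}, an escape path for $T_t$ satisfies
\begin{equation}\label{eq:placement}
h\bigl(z(-t+i)\bigr)+h\bigl(z(t+i)\bigr)+h(-2iz)\ge2|z|\qquad(z\in\mathbb C).
\end{equation}
We call these three vectors the forces of the \emph{placement} $z$.

A convex arc is \emph{steep} if $\rho$ is even and supported in $\{0\}\cup\pm[2\alpha,\pi/2]$. Put its endpoints at $\pm a$ and the ends of its horizontal top segment, possibly degenerate, at $\pm x+iy$. Then $H$ and $F$ are even, and
\begin{equation}\label{eq:steep}
\begin{gathered}
H(\tau)=x\sin\tau+y\cos\tau\quad(0\le\tau\le2\alpha),\qquad H(\tau)=a\sin\tau\quad(\pi/2\le\tau\le\pi),\\
F(\theta)=H(\theta)+\bigl[H(\pi-\alpha-\theta)+H(\pi+\alpha-\theta)\bigr]/\kappa .
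\end{gathered}
\end{equation}

\begin{lemma}[Steep normal form]\label{lem:steep}
Let $I=[\alpha,\max(\pi/2,\pi-3\alpha)]$. A steep arc with $F\ge1$ on $I\cup\{\pi\}$ is an escape path. Moreover, $C(t)$ is attained by a steep arc.
\end{lemma}

\begin{proof}
By \eqref{eq:steep}, the contacts for $\theta\in[0,\pi]$ are locally fixed outside $\{0,\pi\}\cup I\cup[\pi/2+\alpha,\pi-\alpha]$. We have $F(0)=y+at\ge y+xt=F(\pi)$. On $[\alpha,\pi/2-\alpha]$ both legs touch the same endpoint, so $F=w$ there. Hence, for $\theta\in[\pi/2+\alpha,\pi-\alpha]$,
\[
F(\theta)\ge w(\theta)=w(\pi-\theta)=F(\pi-\theta)\ge1 .
\]
This proves the first assertion.

Apply Proposition~\ref{prop:dual} with $\Theta=\pm I\cup\{\pi\}$. After averaging with mirror images, the extremal $\rho$ is even and $P$ is symmetric about the real axis. For $\theta\in\Theta$, no side of $\Delta_\theta$ has normal angle in $(-\alpha,\alpha)$. So all these normals belong to a single vertex of $P$, which is real by symmetry. Consequently $e^{i\tau}\in P$ implies $\cos(\tau-\alpha)\le\cos\alpha$, which excludes $0<\tau<2\alpha$. By \eqref{eq:slack} the extremal arc is steep. It is an escape path by the first assertion, and its length is $\Cx_\Theta\le C(t)$.
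\end{proof}

\subsection{Comparison paths}

\begin{lemma}[Explicit escape paths]\label{lem:paths}\leavevmode
\begin{enumerate}
\item[(a)] If $\alpha\ge\psi$, then $C(t)\le V(2\alpha)$. The caliper has length $V(2\psi)=\zeta$ and is a convex escape path for every triangle of altitude $1$.
\item[(b)] $C(\frac34)\le\frac{24}{11}$, \ $C(\frac45)\le\frac{15}7$, \ $C(\frac56)<2.1207$, \ and \ $C(t_0)<2.09$.
\item[(c)] A zigzag of length $3b/\sqrt{9+\cot^2\alpha}$ is an escape path for each triangle in Theorem~\ref{thm:scalene}(c), and for $T_t$ when $t\ge0.9$. For $T_t$ this length is $Z(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
See Appendix~\ref{app:lemmas}.
\end{proof}

\begin{lemma}[Single crossing]\label{lem:crossing}
There is $t_*\in(0.909,0.91)$ such that $C<Z$ on $[t_0,t_*)$, $C(t_*)=Z(t_*)$, and $C>Z$ on $(t_*,1)$.
\end{lemma}

\begin{proof}
See Appendix~\ref{app:crossing}.
\end{proof}

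\section{Case analysis and dual certificates}\label{sec:cases}

\begin{proposition}[Lower bound for folded paths]\label{prop:folded}
Every folded escape path for $T_t$ has length at least the number $N(t)$ in Table~\ref{tab:bounds}.
\end{proposition}

\begin{table}[ht]
\centering
\caption{Lower bounds for folded paths, and the upper bounds of Lemma~\ref{lem:paths}.}\label{tab:bounds}
\medskip
\begin{tabular}{@{}lccccc@{}}
\toprule
Range of $t$ & $(0,\frac34]$ & $(\frac34,\frac45]$ & $(\frac45,\frac56]$ & $(\frac56,t_0]$ & $[t_0,1)$\\
\midrule
$N(t)$ & $2.28$ & $2.2$ & $2.15$ & $Z(t_0)=2.1213\ldots$ & $Z(t)$\\
Upper bound for $C(t)$ & $\zeta$ & $24/11$ & $15/7$ & $2.1207$ & \\
\bottomrule
\end{tabular}
\end{table}

\subsection{Case tree structure}

An escape path for $T_t$ is also one for $T_{t'}$ when $t'>t$. It therefore suffices to treat $t\in\{\frac34,\frac45,\frac56\}\cup[t_0,1)$.

With the base on the floor, the legs have labels $\pm\alpha$. Call the left contact \emph{inner} if $\delta_-\ge\alpha$, and \emph{outer} otherwise. Use $\delta_+$ in the same way on the right. The three cases have two, one and no inner contacts. When the left contact is inner, every line with label in $(\alpha,\pi]$ is touched no later than $s(\alpha)$. In each case we add instances of \eqref{eq:placement} and apply Lemma~\ref{lem:chain}.

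\subsection{Case 1: Two inner contacts}

By symmetry assume $\delta_+<\pi/4$. Put $M=\sin2\alpha$ and $X=\cos2\alpha$, so that $0<X\le M$. Use the placements $M$ and $X(i-1)/2$. The leg forces of the second lie in the closed third quadrant. Its base force $X(1+i)$ has label $-\pi/4$, so it can be applied after $s_+$. Split the floor force into $-i(M-X)$ at $s_-$ and $-i(M+X)$ at $s_+$.

The two third-quadrant forces and the force at $s_-$ come first, in some order. They move the tension from $0$ to $X+iM$, with both coordinates nondecreasing. The remaining forces come in the order $M(-t+i)$, $M(t+i)$, $-i(M+X)$, $X(1+i)$, and produce the tensions
\[
X+Mt=1,\qquad X-iM,\qquad X+iX,\qquad 0 .
\]
All have modulus at most one, so
\[
\ell(\gamma)\ge2M+\sqrt2X=2+(1-t)\,\frac{\sqrt2(1+t)-2(1-t)}{1+t^2}\ge2+\tfrac65(1-t).
\]
The last step is a concave quadratic inequality that holds at $t=\frac34$ and $t=1$. The resulting bound is $2.3$, $2.24$, $2.2$ at the three isolated values of $t$. It exceeds $Z$ at $t_0$ and at $1$, and hence in between, where $Z$ is convex.

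\subsection{Case 2: One inner contact}

By symmetry assume $\delta_+<\alpha\le\delta_-$, and write $\delta=\delta_+$.

\medskip\noindent\textbf{Subcase 2.1: $t\in\{\frac34,\frac45,\frac56\}$.}
Use the placements $p$ and $-q$, with $p,q>0$. First come $q(-t-i)$ and a floor force $-if$ at $s_-$, in either order. They are followed by $p(-t+i)$, by $2iq$ at $s(0)$, and by $-i(2p-f)$ at $s_+$. Last come $p(t+i)$ and $q(t-i)$, in either order. With $m=p+q$, the possible nonzero tensions are
\begin{equation}\label{eq:coarse}
\begin{gathered}
q(t\pm i),\qquad if,\qquad p(t+i),\qquad qt+i(q+f),\\
mt+i(q+f-p),\qquad mt+i(f-m),\qquad mt+i(p-q).
\end{gathered}
\end{equation}
For the values in Appendix~\ref{app:coarse} they all lie in the unit disk. This gives $\ell(\gamma)\ge2m=N(t)$.

\medskip
For the rest of Case~2 let $t\ge t_0$, and put
\[
c=1/t,\qquad u=c^2\in[1,\tfrac97],\qquad R=\sqrt{1+u/9},\qquad \delta_0=2\arctan(c/9).
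\]
Then $Z(t)=2c/R$.

\medskip\noindent\textbf{Subcase 2.2: $t\ge t_0$ and $\delta\le\delta_0$.}
Define $\eps\in[0,\frac13]$ by $\tan(\delta/2)=c\eps/3$, and put
\[
\omega=1+\frac{ic\eps}3,\qquad p=\frac{1+3\eps}2,\qquad q=\frac{1-3\eps}2,\qquad
f(\eps)=\frac c3(1+7\eps-3\eps^2-6\eps^3).
\]
Write $f=f(\eps)$ and $g=f(-\eps)$. Rotate the path through $\delta/2$, keeping the old labels. The floor now has normal $-i\omega$, and $L_{-\delta}$ has normal $i\bar\omega$. Use the placements $cp\omega$ and $-cq\bar\omega$, whose bases lie on these two lines. Their leg forces are
\[
U_1=p\omega(-1+ic),\quad V_1=p\omega(1+ic),\quad U_2=q\bar\omega(1-ic),\quad V_2=-q\bar\omega(1+ic),
\]
with labels $\alpha$, $-\alpha$, $\alpha-\delta-\pi$ and $\pi-\alpha-\delta$. Split both base forces. By Definition~\ref{def:folded} the forces can be applied as follows:
\begin{enumerate}
\item $V_2$, and $-if\omega$ at $s_-$, in some order;
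\item $U_1$ at $s(\alpha)$;
\item $i(2qc-g)\bar\omega$ at $s(-\delta)$;
\item $-i(2pc-f)\omega$ at $s_+$;
\item $V_1$, $U_2$, and $ig\bar\omega$ at the later contact of $L_{-\delta}$, in some order.
\end{enumerate}
If $g<0$, we instead apply $ig\bar\omega$ together with $V_1$. This cannot decrease its contribution, because the path lies on the inner side of $L_{-\delta}$. The total contribution is at least $2c|\omega|$. To obtain $\ell(\gamma)\ge Z(t)$, it remains to bound every tension by $R|\omega|$.

The tensions after steps 1--4 are $W_0(\eps)$, $W_1(\eps)$, $W_2(\eps)$ and $W_1(-\eps)$, where
\begin{equation}\label{eq:W}
\begin{aligned}
W_0&=\frac{1-3\eps}2+\frac{u\eps}{18}(1-23\eps+6\eps^2+12\eps^3)+\frac{ic}6(5+4\eps-3\eps^2-12\eps^3),\\
W_1&=1+\frac{u\eps}9(2-7\eps+3\eps^2+6\eps^3)+\frac{ic}3(1-2\eps-6\eps^3),\\
W_2&=1-\frac{u\eps^2}9(5-12\eps^2)-\frac{ic}3(1+3\eps^2).
\end{aligned}
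\end{equation}
Also $V_1+ig\bar\omega=W_0(-\eps)$. Lemma~\ref{lem:poly} in Appendix~\ref{app:poly} bounds all of these by $R|\omega|$.

Inside step 1 the tension is $-V_2$ or $if\omega$. We have $|V_2|=|U_2|=q\sqrt{1+u}\,|\omega|\le|\omega|$ and $0<f\le f(\frac13)=25c/27\le R$. If $g<0$, the tension inside step 5 is $U_2$ or $W_0(-\eps)$, and we are done.

If $g\ge0$, then $\eps\le\frac17$ and $g\le c/3\le2qc$. Four more sums can occur inside step 5. The vectors $V_1$ and $ig\bar\omega$ have nonnegative inner product, so neither is longer than their sum $W_0(-\eps)$. Next, $U_2+ig\bar\omega=\bar\omega(q+i(g-qc))$ is no longer than $U_2$. Finally,
\[
|V_1+U_2|^2=1+u\Bigl[-\frac{2\eps}3+\frac{u\eps^2}9+\eps^2(3+\eps)^2\Bigr].
\]
The bracket is convex on $[0,\frac17]$, vanishes at $0$, and is below $0.11<\frac19$ at $\frac17$. So this sum has modulus at most $R$.

\medskip\noindent\textbf{Subcase 2.3: $t\ge t_0$ and $\delta>\delta_0$.}
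Take the preceding forces at $\eps=\frac13$, where $q=0$ and $g=-13c/27$, and divide them by $\omega$. With $\lambda=\frac{13}{27}c\cos\delta_0\in(0,1)$ they become
\[
-if,\qquad -1+ic,\qquad \lambda(\tan\delta_0+i),\qquad -i(2c-f),\qquad 1+ic-\lambda(\tan\delta_0+i),
\]
and their tensions have modulus at most $R$. Now replace $\tan\delta_0$ by $\tan\delta$, keeping $\lambda$ fixed. Only two tensions change. Their real parts decrease from $1-\lambda\tan\delta_0$ to $1-\lambda\tan\delta>0$, so the bound persists.

Apply the new forces to the unrotated path at $s_-$, $s(\alpha)$, $s(-\delta)$, $s_+$ and a later contact of $L_{-\alpha}$. The pair $\pm\lambda(\tan\delta+i)$ contributes a nonnegative amount, since its positive member acts on its own support line. The rest is the placement $c$. Hence $\ell(\gamma)\ge2c/R=Z(t)$.

\subsection{Case 3: Two outer contacts}

Use the placements $2$ and $-1$. The forces $2(-t+i)$ and $-t-i$ come first, in either order. Then come $-2i$ at $s_-$, $2i$ at $s(0)$, and $-2i$ at $s_+$. Last come $2(t+i)$ and $t-i$, in either order. Every nonzero tension is one of $t\pm i$, $2(t\pm i)$, $3t\pm i$. Therefore
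\[
\ell(\gamma)\ge\min\bigl\{Z(t),\,3/\sqrt{1+t^2}\bigr\}.
\]
This is $2.4$ at $t=\frac34$, and it is $Z(t)\ge N(t)$ for $t\ge\frac45$. The proof of Proposition~\ref{prop:folded} is complete.

\subsection{Summary of the bounds}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:reduction} and Proposition~\ref{prop:folded} give
\[
\min\{C(t),N(t)\}\le\E(T_t)\le C(t).
\]
For $t\le t_0$, Table~\ref{tab:bounds} shows that $C(t)<N(t)\le Z(t)$. For $t\ge t_0$ we have $N=Z$, and Lemma~\ref{lem:crossing} applies. Thus $\E(T_t)=C(t)$ for $t\le t_*$, and a steep arc attains this value by Lemma~\ref{lem:steep}. For $t\ge t_*$ we get $\E(T_t)\ge Z(t)$, and the zigzag attains this value by Lemma~\ref{lem:paths}(c). Finally $C(t)=r(T_t)\Pi(T_t)$ by Proposition~\ref{prop:dual}, and $\alpha_*=\arctan t_*$ lies in the stated interval.
\end{proof}

\section{Explicit values and scalene triangles}\label{sec:values}

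\begin{proof}[Proof of Theorem~\ref{thm:values}]
In each part $\E(T)=C(t)$ by Theorem~\ref{thm:main}. The upper bounds in (a) and (b) are Lemma~\ref{lem:paths}(a). The lower bounds are Lemma~\ref{lem:circular} with $\tau_1=2\psi$ and $\tau_1=2\alpha$, respectively. The hypothesis $\alpha\le\pi-2\tau_2$ reads $\alpha\le2\varphi$ in the first case and $\cos2\alpha\ge2\sin(\alpha/2)$ in the second.

For (c), consider a steep arc and write $G(\tau)=x\sin\tau+y\cos\tau$. For $\tau\in[2\alpha,\pi/2]$ put $\tau^*=\pi-\alpha-\tau$. Since $\alpha\ge36^\circ$, we have $\tau^*\le2\alpha$. By \eqref{eq:steep}, the conditions $F(\tau)\ge1$ and $F(\tau^*)\ge1$ say that $H(\tau)$ is at least the third and the fourth entry of
\[
\widehat H(\tau)=\max\Bigl\{G(\tau),\ a\sin\tau,\ 1-\frac{G(\tau^*)+a\sin(\tau-\alpha)}\kappa,\ \kappa-\kappa G(\tau^*)-a\sin(\tau+2\alpha)\Bigr\}.
\]
The first two entries come from points of the arc. So a steep escape path has $H\ge\widehat H$ on $[2\alpha,\pi/2]$, and it satisfies
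\begin{equation}\label{eq:constraints}
a,x\ge0,\quad y+xt\ge1,\quad G(\alpha)+a\sin\alpha\ge1,\quad \widehat H(2\alpha)\le G(2\alpha),\quad \widehat H(\pi/2)\le a .
\end{equation}
These amount to finitely many linear inequalities in $(a,x,y)$. The length of the arc is $2\int_0^\pi H-2a$, which is at least
\begin{equation}\label{eq:three}
2x(1-\cos2\alpha)+2y\sin2\alpha+2\int_{2\alpha}^{\pi/2}\widehat H(\tau)\,d\tau .
\end{equation}

Conversely, let $(a,x,y)$ satisfy \eqref{eq:constraints}. Define an even function $H$ by \eqref{eq:steep} and by $H=\widehat H$ on $[2\alpha,\pi/2]$. It is continuous, every jump of $H'$ is upward, and $H''+H\in\{0,1,\kappa\}$ on each of finitely many pieces. So $H$ is the support function of a steep arc of the stated kind, with length \eqref{eq:three}. This arc has $F\ge1$ at $\pi$, at $\alpha$, and on $[\pi/2-\alpha,\pi-3\alpha]\cup[2\alpha,\pi/2]$. The contacts are fixed on the two remaining intervals of $I$. By Lemma~\ref{lem:steep} the arc is an escape path.
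\end{proof}

\begin{remark}\label{rem:finite}
For finite $\Theta$, admissibility says that finitely many vertices lie in the unit disk, and these depend linearly on $\mu$ and on the vertical shift. So $\Cx_\Theta$ is the value of a second-order cone program. A path of length at most $\zeta$ lies in a disk of radius $\zeta/2$, so its function $F$ is $4$-Lipschitz. If $\Theta$ has mesh $\eta<\frac12$, then $\Cx_\Theta\le\Cx(T)\le\Cx_\Theta/(1-2\eta)$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:scalene}]
(a) The triangle contains a copy of $T_{3/4}$. Hence its folded escape paths have length at least $2.28>\zeta\ge\Cx(T)$. Apply Lemma~\ref{lem:reduction} and Proposition~\ref{prop:dual}.

(b) Put $\tau_1=2\psi$ and $\tau_2=\pi/2-\varphi$. Since $\tan2\varphi<\frac34$, sufficiency follows from (a) and Lemma~\ref{lem:circular}.

Conversely, suppose the caliper is optimal, and let $\mu$ and $P$ be extremal in Proposition~\ref{prop:dual} with $\Theta$ the whole circle. By the description of the caliper in Appendix~\ref{app:lemmas}, $w(\theta)=1$ only when $\theta\in\{0\}\cup\pm[\tau_1,\tau_2]$ modulo $\pi$. The equality $F(\theta)=w(\theta)$ requires both leg labels to lie in the normal cone of one corner. These cones are $[-\tau_1,\tau_1]$ and $\pm[\tau_2,\pi]$. By \eqref{eq:slack}, $\mu$ is therefore supported in $\{\pi\}\cup\pm[\tau_1,\tau_2]$, and no leg contributes to the boundary measure of $P$ on $\pm(\tau_1,\tau_2)$.

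Again by \eqref{eq:slack}, $\partial P$ contains the two arcs of the unit circle with angles in $\pm[\tau_1,\tau_2]$. Thus $\mu$ is Lebesgue measure on $\pm(\tau_1,\tau_2)$, and $F(\pm\tau_2)=1$. The condition on the leg labels at $\pm\tau_2$ gives $\pi-\tau_2-\beta\ge\tau_2$, that is, $\beta\le2\varphi$. Since $P$ lies in the disk, it has no edge with normal $e^{\pm i\tau_1}$. Its boundary from $e^{i\tau_1}$ to $e^{-i\tau_1}$ therefore consists of the two legs belonging to the atom of $\mu$ at $\pi$. They meet at the angle $\pi-\alpha-\beta$ at a point of the disk. The inscribed angle theorem gives $\alpha+\beta\le\tau_1$.

(c) The upper bound is Lemma~\ref{lem:paths}(c). For the lower bound, rescale so that $b=1$. By Lemma~\ref{lem:reduction} we may assume that the path is convex or folded. In both cases it has a ceiling contact between two floor contacts, with all positive labels touched before it and all negative labels after it.

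Let $c_1,c_2$ be the cotangents of the left and right base angles. Let $c$ be the larger and $c'$ the smaller, so that $0.7\le c'\le c\le1$. By Lemma~\ref{lem:escape}, the forces $-1+ic_1$, $1+ic_2$, $-i(c_1+c_2)$ contribute at least $1$, and so do their negatives. Give these two triples the weights
\[
p=\frac{c+3c'}{c+c'},\qquad q=\frac{2c}{c+c'} .
\]
Then $p,q\in[1,2]$ and $p+q=3$. Apply $-if$ at the first floor contact, where $f=c+pc_1-qc_2\in\{2c,\,3c'-c\}$, and the remaining floor force at the second. Before the ceiling contact, each nonzero tension is one of
\[
p(1-ic_1),\quad q(1+ic_2),\quad if,\quad 3+i(c-f),\quad p+i(c-qc_2),\quad q+i(c+pc_1),\quad 3+ic .
\]
Each has squared modulus at most $9+c^2$. For the sixth use $q^2+c^2(1+p)^2\le q^2+p^2+2pq+c^2$; the others are immediate. The ceiling force $2ic$ changes the tension to $3-ic$. The later tensions are conjugates of those listed, with $c_1$ and $c_2$ exchanged. Lemma~\ref{lem:chain} gives $\ell(\gamma)\ge3/\sqrt{9+c^2}$.
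\end{proof}

\section{Conclusion}\label{sec:conclusion}

Together with \cite{cm,mw,movshovich}, our results describe a shortest escape path for every isosceles triangle with base angle at most $60^\circ$. It is the caliper up to $\psi=27.55\ldots^\circ$, a strictly shorter steep convex arc from there to $\alpha_*\approx42.3^\circ$, and the zigzag beyond. We do not know whether the convex arc has finitely many pieces throughout $\alpha_1<\alpha<36^\circ$. Base angles above $60^\circ$ are not treated here.

\appendix

\section{Certificate data}\label{app:data}

\subsection{Subcase 2.1}\label{app:coarse}

The squared moduli below are rounded upward. In each row $q\le p$, $f<1$, and both $|q+f-p|$ and $|p-q|$ are at most $|f-m|$. So the table bounds all the tensions in \eqref{eq:coarse}.
\begin{center}
\begin{tabular}{@{}cccccccc@{}}
\toprule
$t$ & $p$ & $q$ & $f$ & $|p(t+i)|^2$ & $|qt+i(q+f)|^2$ & $|mt+i(f-m)|^2$ & $2m$\\
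\midrule
$3/4$ & $0.8$ & $0.34$ & $0.625$ & $1$ & $0.997$ & $0.997$ & $2.28$\\
$4/5$ & $0.78$ & $0.32$ & $0.63$ & $0.998$ & $0.969$ & $0.996$ & $2.2$\\
$5/6$ & $0.755$ & $0.32$ & $0.635$ & $0.966$ & $0.984$ & $0.997$ & $2.15$\\
\bottomrule
\end{tabular}
\end{center}

\subsection{Subcase 2.2}\label{app:poly}

\begin{lemma}[Polynomial certificate]\label{lem:poly}
For $1\le u\le\frac97$ and $|\eps|\le\frac13$, the vectors \eqref{eq:W} have modulus at most $R|\omega|$.
\end{lemma}

\begin{proof}
The function $|W_0|^2-R^2$ is convex in $u$, so we test the two endpoints. At $u=\frac97$,
\[
196(|W_0|^2-R^2)=\eps^2(-20-4\eps)+\eps^4(-152-252\eps+492\eps^2+144\eps^3+144\eps^4).
\]
At $u=1$,
\[
324(|W_0|^2-R^2)=(-54-108\eps+136\eps^2+8\eps^3)+\eps^4(-350-252\eps+780\eps^2+144\eps^3+144\eps^4).
\]
In each of the four parentheses on the right, the negative constant outweighs the absolute values of the other terms when $|\eps|\le\frac13$. Next,
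\[
|W_1|^2-R^2=u\eps^2\Bigl[-\tfrac{10}9-\tfrac23\eps+4\eps^2+4\eps^4+\tfrac u{81}(2-7\eps+3\eps^2+6\eps^3)^2\Bigr],
\]
and the bracket is at most $-\frac{10}9+\frac{58}{81}+\frac97(\frac{44}{81})^2<0$. Finally,
\[
|W_2|^2-R^2=u\eps^2\Bigl[-\tfrac49+\eps^2\bigl(\tfrac{11}3+\tfrac u{81}(5-12\eps^2)^2\bigr)\Bigr]\le\frac{u\eps^2}9\le R^2(|\omega|^2-1).\qedhere
\]
\end{proof}

\subsection{The crossing}\label{app:crossing}

\begin{proof}[Proof of Lemma~\ref{lem:crossing}]
The lemma follows from three claims.

\emph{Claim 1: $C/Z$ is continuous and strictly increasing on $[t_0,0.91]$.}
Let $t<t'$ lie in this interval, and put $d=t'-t<0.03$. Take a steep optimal arc for $T_{t'}$. Its length $L=C(t')$ is below $2.09$. Since $y+xt'\ge1$, we have $L\ge2x+2y\ge2+0.18x$, so $x<\frac12$. Its nonhorizontal directions have cosine at most $(1-t_0^2)/(1+t_0^2)=\frac18$, so $2a\le2x+L/8<1.27$. Its diameter is at most half the perimeter of its hull, and hence below $1.7$.

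Keep the contact points for $t'$, and replace $t'$ by $t$ in the leg forces $z(\pm t'+i)/2$, where $|z|=1$. Their contribution changes by at most $d/2$ times the diameter. So the arc has $F\ge1-0.85d$ for $T_t$, and
\[
(1-0.85d)\,C(t)\le C(t')\le C(t).
\]
On the other hand $-Z'/Z=9t/(1+9t^2)>0.96$ on the interval. Thus $Z(t')\le e^{-0.96d}Z(t)<(1-0.85d)Z(t)$, which proves the claim.

\emph{Claim 2: $C(0.909)<Z(0.909)$.}
Take the three-segment arc with $a=0.3866$, $x=0.3443$ and $y=0.6871$. Its sides have direction $\pm\tau$ with $\tau=86.4\ldots^\circ>2\alpha$, so it is steep. Formula \eqref{eq:steep} gives
\[
\begin{gathered}
F(\pi)=1.00006\ldots,\qquad F(\alpha)=1.00006\ldots,\qquad F(\pi-\alpha-\tau)=1.00008\ldots,\\
F(\tau)>1.03,\qquad F(\pi/2)>1.06 .
\end{gathered}
\]
The contacts are fixed between the listed points of $I$, so Lemma~\ref{lem:steep} applies. The length is $2.0654\ldots$, whereas $Z(0.909)=2.0657\ldots$.

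\emph{Claim 3: $C>Z$ on $[0.91,1)$.}
Let $\mu$ have mass $-2\cos3\alpha/\sin\alpha$ at $\pi$ and mass $\cos2\alpha/\sin\alpha$ at each of $\pm\alpha$. Then $P_\mu$ has a vertical edge, edges of length $2\sin\alpha$ with normal angles $\pm\alpha$, and edges of length $\cot2\alpha$ with normal angles $\pm(\pi-2\alpha)$. It is the pentagon with vertices
\[
1,\qquad e^{\pm2i\alpha},\qquad \pm i(\sin2\alpha-\cos2\alpha\cot2\alpha).
\]
So $\mu$ is admissible, and $C(t)\ge2(\cos2\alpha-\cos3\alpha)/\sin\alpha$. With $v=\cos\alpha\in(1/\sqrt2,0.74)$ we obtain
\[
\tfrac12tC(t)\ge3+2v-\frac1v-4v^2,\qquad \tfrac12tZ(t)=3\sqrt{\frac{1-v^2}{9-8v^2}} .
\]
At $t=0.91$ the right sides are $0.93907\ldots$ and $0.93898\ldots$. Their derivatives in $v$ are
\[
2+v^{-2}-8v<-1.6,\qquad -3v(1-v^2)^{-1/2}(9-8v^2)^{-3/2}>-0.4 .
\]
Hence the difference grows as $v$ decreases, that is, as $t$ increases.
\end{proof}

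\section{Proofs of auxiliary lemmas}\label{app:lemmas}

\subsection{Reduction to convex or folded paths}

\begin{proof}[Proof of Lemma~\ref{lem:reduction}]
By Lemma~\ref{lem:escape}, a sufficiently fine inscribed polygonal path, dilated by $1+\eta$, is an escape path. Among polygonal escape paths of length at most $(1+\eta)\ell(\gamma)$, choose one whose hull $K$ has the fewest vertices. Replace it by a shortest path through the vertices of $K$.

No two steps of this path cross, since reversing the part between two crossing steps would shorten it. It follows that the vertices visited so far always form a consecutive block on $\partial K$, with the current vertex at one end. Indeed, a step to a vertex not adjacent to the block would leave unvisited vertices on both sides, and a later step would cross it.

Suppose every step is an edge of $K$. Rotate the chord joining the endpoints onto the floor, and traverse the path clockwise. Replace the parts before a leftmost point and after a rightmost point by perpendiculars to the floor. The result is a convex arc that is no longer and whose hull contains $K$.

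Otherwise some step $BA'$ is a diagonal. Let $A\ne B$ be the other end of the block visited up to $B$. Let $B'\ne A'$ be the unvisited neighbor of $B$. Then $AA'$ and $BB'$ are edges of $K$, and $A,B,A',B'$ are visited in this order. The outward normals at the vertices of the block fill an arc of length $\pi+\delta$, where $|\delta|<\pi$. Call $\delta$ the \emph{angle} of the diagonal. Reversing time changes its sign.

We claim that $\delta<\pi/4$. If not, the lines $AA'$ and $BB'$ meet at the angle $\delta$ in a point $X$ beyond $A'$ and $B'$. The unvisited vertices lie in the triangle $ABX$. If $\delta\le\pi/2$, let $B''$ be the reflection of $B'$ in the line $AA'$. Then $\angle BXB''=2\delta\ge\pi/2$, so
\[
|BA'|+|A'B'|\ge|BB''|\ge|BX| .
\]
If $\delta>\pi/2$, then already $|BA'|\ge|BX|$. In both cases, replacing everything after $B$ by the segment $BX$ does not increase the length. The new hull contains $K$ and has fewer vertices, a contradiction. By time reversal, every diagonal has $|\delta|<\pi/4$.

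Reverse time if necessary so that some diagonal has angle $\delta\ge0$, and let $BA'$ be the first such diagonal. Rotate $AA'$ onto the floor. We may assume that the block runs clockwise from $A$ to $B$. Otherwise the argument below shows that the mirror image is folded, and then so is the original path reversed.

Let $s_-$ and $s_+$ be the times of $A$ and $A'$, and put $\delta_+=\delta$. The vertices visited up to $A$ carry the labels in an interval $[\delta_-,\pi]$. The later ones up to $B$ are all added at the end of the block opposite to $A$. They therefore carry the labels in $[-\delta,\delta_-]$ in decreasing order. The remaining vertices carry $[-\pi,-\delta]$. It remains to see that $\delta_-\ge0$. If $A$ is the first vertex, then $\delta_-$ is the interior angle of $K$ at $A$. If not, the step leaving $A$ is an earlier diagonal, whose angle $-\delta_-$ is negative by our choice. Hence the path is folded.
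\end{proof}

\subsection{The circular certificate}

\begin{proof}[Proof of Lemma~\ref{lem:circular}]
Let $\mu$ be Lebesgue measure on $\pm[\tau_1,\tau_2]$ plus an atom of mass $2\sin\tau_1$ at $\pi$. Its mass is $V(\tau_1)$. Translate $P_\mu$ to the body $P$ whose vertical left edge has ends $\pm i\sin\tau_1$, and follow $\partial P$ clockwise from $i\sin\tau_1$.

For $\tau\in[\tau_1,\tau_2]$, the legs of $\Delta_{-\tau}$ have normal angles $\pi-\tau-\alpha'$ and $\pi-\tau+\beta'$. By hypothesis these lie in $[\tau_2,\pi)$, so these legs come first. Their edge vectors add up to the negative of those of the corresponding bases, namely to $e^{-i\tau_1}-e^{-i\tau_2}$. They therefore lead to
\[
i\sin\tau_1+e^{-i\tau_1}-e^{-i\tau_2}=e^{i\tau_2}.
\]
The bases of the triangles $\Delta_\tau$ then trace the unit circle to $e^{i\tau_1}$. The lower part of $\partial P$ is described in the same way. Between $e^{i\tau_1}$ and $e^{-i\tau_1}$ lie the two legs of the atom. They meet at the angle $\pi-\alpha-\beta\ge\pi-\tau_1$, and hence inside the closed disk. Thus $h_P(e^{i\tau})\le1$ for $|\tau|\le\tau_2$.

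Only one family of legs has normal angles in $[\tau_2,\pi/2]$. So the boundary measure $\nu$ of $P$ has density at most $\max(k_1,k_2)\le1$ there, and
\[
h_P(e^{i\tau})=\cos(\tau-\tau_2)+\int_{\tau_2}^{\tau}\sin(\tau-\sigma)\,d\nu(\sigma)\le1\qquad(\tau_2\le\tau\le\pi/2).
\]
The same holds on $[-\pi/2,-\tau_2]$. Hence $\mu$ is admissible, and Proposition~\ref{prop:dual} applies.
\end{proof}

\subsection{The comparison paths}

\begin{proof}[Proof of Lemma~\ref{lem:paths}]
(a) Put $\tau_1=2\alpha$, $\tau_2=\arccos(\frac12\cos\tau_1)$ and
\[
a=\frac1{2\sin\tau_2},\qquad x=2(t-a)\cos^2\alpha,\qquad y=1-xt .
\]
The condition $x\ge0$ is exactly $\alpha\ge\psi$. Define an even function by
\[
H(\tau)=\begin{cases}x\sin\tau+y\cos\tau,&0\le\tau\le\tau_1,\\ 1-a\sin\tau,&\tau_1\le\tau\le\tau_2,\\ a\sin\tau,&\tau_2\le\tau\le\pi.\end{cases}
\]
It is continuous, and the jumps of $H'$ at $0,\tau_1,\tau_2$ are $2x$, $a$, $a\cos2\alpha$. So it is the support function of a steep arc of length
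\[
2x+2a(1+\cos2\alpha)+2(\tau_2-\tau_1)=V(2\alpha).
\]
We have $F(\pi)=1$. The width is $1$ on $[\tau_1,\tau_2]$, exceeds $1$ on $(\tau_2,\pi/2]$, and is strictly concave on $[0,\tau_1]$. Also $w(\alpha)=\cos\alpha+a\sin\alpha\ge1$, since $a\ge\frac12>\tan(\alpha/2)$. Hence $F\ge w\ge1$ on $[\alpha,\pi-\alpha]$, and Lemma~\ref{lem:steep} applies.

For $\alpha=\psi$ we have $x=0$ and $y=1$, and the arc is Zalgaller's caliper \cite{zalgaller,fw}. Then $w(0)=1$ and $w>1$ on $(0,\tau_1)$. So $F\ge w\ge1$ everywhere, for every triangle of altitude $1$.

(b) For $\alpha\ge30^\circ$ take three sides of a rectangle, with
\[
x=a=\max\{\tan(\alpha/2),\,1/(2+t)\},\qquad y=1-at .
\]
Then $F(\pi)=1$ and $2a\ge y$. Only three points of $I$ need to be tested:
\[
\begin{gathered}
F(\alpha)=\cos\alpha+a\sin\alpha\ge1,\qquad F(\pi/2)=1+(2a-y)(1-t/2)\ge1,\\
F(\pi/2-\alpha)=F(\alpha)+(2a-y)(\cos\alpha-\sin\alpha)\ge1 .
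\end{gathered}
\]
So $C(t)\le2+2a(1-t)$. At $t=\frac34,\frac45,\frac56,t_0$ this bound equals
\[
\frac{24}{11},\qquad \frac{15}7,\qquad \frac{24+\sqrt{61}}{15}<2.1207,\qquad \frac43+\frac2{\sqrt7}<2.09 .
\]

(c) Rescale so that $b=1$, and let $c=\cot\alpha$. The zigzag has vertices $0$, $3+ic$, $6$, $9+ic$, each divided by $9+c^2$. Its length is $3/\sqrt{9+c^2}$, and its hull is a parallelogram. By concavity it suffices to test the positions in which an edge of the hull lies along a side of the triangle.

Each edge contains one endpoint of the zigzag. Measured along and across that edge, the displacement to the other endpoint is
\[
(\xi,\eta)=\frac{(9,\,c)}{9+c^2}\quad\text{for a long edge},\qquad
(\xi,\eta)=\frac{(27+c^2,\,6c)}{(9+c^2)^{3/2}}\quad\text{for a short edge}.
\]
Let $\vartheta$ be the angle of the triangle at the end of the side toward which this displacement points. The circumscribed homothetic triangle has corresponding side at least $\xi+\eta\cot\vartheta$. It suffices to show that this number is at least the length of the given side.

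The two long edges are exchanged by a half-turn. We may therefore choose the zigzag or its mirror image so that $\vartheta=\alpha$ whenever a long edge lies on the base. Then $\xi+\eta c=1$. For a short edge on the base we have $\cot\vartheta\ge0.7c$, and
\[
27+c^2+4.2c^2\ge27+\tfrac92c^2+\tfrac18c^4\ge(9+c^2)^{3/2}.
\]
For the triangles of Theorem~\ref{thm:scalene}(c), the legs have length at most $\sin55^\circ/\sin70^\circ<0.88$, while $\xi>0.88$ and $\cot\vartheta\ge0$. For $T_t$ with $t\ge0.9$, the legs have length below $0.71$, while $\xi>0.86$, $\eta<\frac14$ and $\cot\vartheta>-\frac18$. The required inequality thus holds in every position.
\end{proof}

\end{document}
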